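\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{known}{Theorem}\renewcommand{\theknown}{\Alph{known}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}

\title[Hyperbolic groups and differential transcendence]{Hyperbolic groups, congruences for closed walks and differential transcendence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a group with a finite symmetric generating set. When $G$ is virtually free, the Green function of the simple random walk on $G$ is algebraic. When $G$ is a non-elementary hyperbolic group, the return probabilities have the same type of asymptotics as on a free group. We show that the Green function of a hyperbolic group can nevertheless fail to satisfy any algebraic differential equation. In particular, it need not be algebraic or holonomic. For a suitable generating set, this happens for a torsion-free small cancellation group, for the product of any closed hyperbolic $3$-manifold group with a suitable finite group, and for the fundamental group of a closed hyperbolic manifold in each dimension $n\geq6$. The obstruction is read from the numbers of closed walks modulo the square of an odd prime.
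\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a finitely generated group. By a \emph{generating set} of $G$ we always mean a finite subset $S$ which generates $G$, is stable under inversion and does not contain the identity. The \emph{cogrowth series} of $S$ is
$$C_S(z)=\sum_{n\geq0}c_nz^n,\qquad c_n=\#\{(s_1,\ldots,s_n)\in S^n: s_1\cdots s_n=1\}.$$
Thus $c_n$ counts closed walks in the Cayley graph, and $C_S(z/|S|)$ is the Green function of the simple random walk. For example, the standard generators of $\Z$ and of $\Z^2$ give
$$\sum_{n\geq0}\binom{2n}{n}z^{2n}\quad\text{and}\quad\sum_{n\geq0}\binom{2n}{n}^2z^{2n}.$$
The first series is algebraic. The second is transcendental but \emph{holonomic}: it satisfies a linear differential equation with polynomial coefficients. A series $f$ is \emph{differentially algebraic} if $z,f,f',f'',\ldots$ satisfy a non-trivial polynomial relation, and \emph{differentially transcendental} otherwise. By work of Aomoto \cite{Ao} and Woess \cite{W1}, every cogrowth series of a virtually free group is algebraic.

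Answering a question of Kontsevich, Garrabrant and Pak \cite{GP} found a non-holonomic cogrowth series in a direct product of two free groups. Bell and Mishna \cite{BM} obtained many amenable examples, Pak and Soukup \cite{PS} studied congruences and differential algebraicity for nilpotent groups, and Bodart \cite{Bo} gave a virtually nilpotent example. None of these groups is hyperbolic in the sense of Gromov.

Hyperbolic groups resemble free groups from the point of view of enumeration. Their growth series are rational \cite{Ca,Ep}. Their closed walks obey the following theorem, first proved for cocompact Fuchsian groups by Gou\"ezel and Lalley \cite{GL}.

\begin{known}[Gou\"ezel \cite{Go}]\label{llt}
Let $S$ be a generating set of a non-elementary hyperbolic group. There are $c,\rho>0$ such that $c_{2n}\sim c\,\rho^{2n}n^{-3/2}$.
\end{known}

This is the behaviour of an algebraic series with a square root singularity. It leads to the question of whether the cogrowth series of a hyperbolic group is always algebraic, or at least holonomic. To our knowledge the question has remained open, and Theorem~\ref{llt} shows that the shape of the leading asymptotics cannot decide it. We answer it in the negative, using congruences. Our statement requires two definitions.

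\begin{defi}\label{expanding}
A group $\Gamma$ is \emph{expanding} if it contains a hyperbolic subgroup $H$ and elements $t,h$ such that, for every $n\geq0$:
\begin{enumerate}
\item[a)] the element $t^nht^{-n}$ belongs to $H$;
\item[b)] its length $L_n$, with respect to a fixed generating set of $H$, satisfies $L_{n+1}\geq2L_n>0$.
\end{enumerate}
\end{defi}

A group with an expanding subgroup is itself expanding. We write $\Z_{(p)}$ for the ring of rational numbers with denominator prime to $p$, and $F_k$ for the free group of rank $k$.

\begin{defi}
For a prime $p$, we denote by $\mathcal T_p$ the set of series in $\Z_{(p)}[[z]]$ which are not congruent modulo $p^2$ to any differentially algebraic series in $\Z_{(p)}[[z]]$.
\end{defi}

In particular, the elements of $\mathcal T_p$ are differentially transcendental.

\begin{theo}\label{main}
Let $\Gamma$ be a finitely generated expanding group and $p$ an odd prime. Each of the following groups has a generating set $S$ such that $C_S\in\mathcal T_p$:
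\begin{enumerate}
\item[(1)] the group $\Gamma\times A$, for some finite group $A$ of order prime to $p$;
\item[(2)] the group $\Gamma*F_k$, for some $k\geq1$;
\item[(3)] every finitely generated group having an automorphism of order $p^2$ whose fixed subgroup contains a copy of $\Gamma*\Z$.
\end{enumerate}
\end{theo}

If $\Gamma$ is hyperbolic, so are the groups in (1) and (2). An explicit example in Section~\ref{example} therefore settles the question, even among torsion-free groups. The theorem also applies to groups of geometric origin.

\begin{theo}\label{geom}
\begin{enumerate}
\item[(1)] Let $\Gamma$ be the fundamental group of a closed hyperbolic $3$-manifold, or a hyperbolic group of the form $F_k\rtimes\Z$ with $k\geq2$. For some finite group $A$, the group $\Gamma\times A$ has a generating set whose cogrowth series is differentially transcendental.
\item[(2)] For every $n\geq6$, there is a closed hyperbolic $n$-manifold whose fundamental group has a generating set whose cogrowth series is differentially transcendental.
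\end{enumerate}
\end{theo}

The groups in (2) are torsion-free and one-ended. All our generating sets are constructed for the purpose, and we make no claim about the other generating sets of these groups. The case of surface groups remains open.

The plan is as follows. Section~\ref{prelim} collects what we need about differentially algebraic series. Section~\ref{strategy} outlines the argument, and Section~\ref{example} gives the first example. In Section~\ref{proofmain} we deduce Theorem~\ref{main} from four lemmas and prove two of them. The other two are proved in Sections~\ref{proofgap} and~\ref{proofweighted}. Theorem~\ref{geom} is proved in Section~\ref{manifolds}.

\section{Differentially algebraic series}\label{prelim}

A series $f\in\Q[[z]]$ is differentially algebraic if and only if the field $\Q(z,f,f',\ldots)$ has finite transcendence degree. Allowing complex coefficients in the equation changes nothing, since a complex linear relation between series with rational coefficients implies a rational one. The first proposition is classical.

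\begin{prop}\label{closure}
Differentially algebraic series are stable under sums and products. They are also stable under reciprocals, composition and compositional inversion, whenever these are defined in $\Q[[z]]$.
\end{prop}

\begin{proof}
The first three cases are clear from the criterion above. The derivatives of $f\circ g$ lie in the field generated by the $f^{(k)}\circ g$ and the $g^{(k)}$, which has finite transcendence degree. If $g$ is the compositional inverse of $f$, then $g'=1/(f'\circ g)$. Hence the derivatives of $g$ lie in the image of $\Q(z,f,f',\ldots)$ under the substitution $z\mapsto g$.
\end{proof}

\begin{prop}\label{dimension}
Let $f\in\Q[[z]]$ be differentially algebraic. There are integers $\kappa,s\geq1$ such that, for all $d,q\geq1$, the products
$$f^{(k_1)}\cdots f^{(k_d)},\qquad 0\leq k_1,\ldots,k_d<q,$$
span a $\Q(z)$-vector space of dimension at most $(\kappa dq)^s$.
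\end{prop}

\begin{proof}
Choose a non-zero $P\in\Q(z)[X_0,\ldots,X_r]$ vanishing at $(f,\ldots,f^{(r)})$, first with $r$ minimal and then with minimal degree in $X_r$. Then $\partial P/\partial X_r$ does not vanish at this point. Let $y\in\Q((z))$ be the reciprocal of its value.

Differentiating the equation shows that $f^{(r+1)}$ belongs to the ring $\Q(z)[f,\ldots,f^{(r)},y]$. So does $y'=-y^2(1/y)'$. Hence there is $\kappa_0\geq1$ such that the derivative of each of the $r+2$ generators is a polynomial of degree at most $\kappa_0$ in these generators. By induction, $f^{(k)}$ is a polynomial of degree at most $1+k\kappa_0$ in them. Our products therefore have degree at most $dq\kappa_0$, and we may take $\kappa=\kappa_0+1$ and $s=r+2$.
\end{proof}

We also need cogrowth series with weights. For an element $b=\sum b_gg$ of a group ring, put
$$b^*=\sum b_gg^{-1},\qquad \tau(b)=b_1,\qquad C_b(z)=\sum_{n\geq0}\tau(b^n)z^n.$$
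We call $b$ a \emph{weighted generating set} if the $b_g$ are non-negative integers, $b^*=b$, and the support of $b$ is a generating set.

\section{Strategy of the proof of Theorem \ref{main}}\label{strategy}

Proving transcendence by reduction modulo a prime is a method used by Woodcock and Sharif \cite{WS}. The idea of encoding an automaton in a generating set, and reading its behaviour from a congruence, is that of Garrabrant and Pak \cite{GP}; see also \cite{PS}. Their encoding uses commuting infinite subgroups which a hyperbolic group cannot contain. Ours uses only a finite direct factor. There are four steps.\medskip

--- A differentially algebraic series cannot reduce modulo $p$ to a lacunary series whose exponents meet many classes modulo powers of $p$. This is Lemma~\ref{gap}, a counterpart modulo $p$ of gap theorems such as that of Lipshitz and Rubel \cite{LR}.\medskip

--- In an expanding group, the relations expressing $t^nht^{-n}$ as a word in $H$ have lacunary lengths. They can be singled out by a matrix over $\Z[\Gamma]$. We turn this matrix into a weighted generating set of the product of $\Gamma$ with a finite group. This is Lemma~\ref{weighted}.\medskip

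--- A second finite factor removes the weights, at the cost of a rescaling and an algebraic error term. This is Lemma~\ref{unweighted}.\medskip

--- Gluing copies of the resulting Cayley graph along a tree replaces the finite factor by a free one. This is Lemma~\ref{free}. An automorphism of order $p^2$ then lets us add generators without changing the series modulo $p^2$.

\subsection{Symmetry and the choice of the modulus}
An automaton runs in one direction, whereas a symmetric walk can reverse any step. The main difficulty is to discard the walks which mix the two directions. Over the real numbers, $xx^*=0$ forces $x=0$. Over $\Z_p$ it does not. We will construct $x$ with $xx^*=x^*x=0$, so that $(x+x^*)^n=x^n+(x^*)^n$ for $n\geq1$. Positivity is recovered by lifting the coefficients from $\Z/p^2\Z$. The two directions contribute equally, which is why $p$ must be odd. The second power of $p$ serves to discard the walks which pass through the automaton more than once.

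\section{A first example}\label{example}

Following the pattern of Rips \cite{Ri}, consider the words
$$U=ab\,ab^2\cdots ab^{30},\qquad V=ab^{31}ab^{32}\cdots ab^{60},$$
and the group
$$\Gamma=\langle a,b,t\mid tat^{-1}=U,\ tbt^{-1}=V\rangle.$$
Since $U$ and $V$ do not commute, the endomorphism $a\mapsto U$, $b\mapsto V$ of the free group $H$ on $a,b$ is injective. So $\Gamma$ is an HNN extension of $H$. It contains $H$ and is torsion-free. The element $t^nat^{-n}$ is a positive word in $a,b$ whose length at least doubles at each step. Hence $\Gamma$ is expanding.

The two relators have lengths $498$ and $1398$. Each of the words $(ab^ja)^{\pm1}$, $ta^{\pm1}t^{-1}$ and $tb^{\pm1}t^{-1}$ occurs in at most one position in the cyclic relators and their inverses. A piece contains none of these words. Its length is therefore at most $62$ in the first relator and at most $122$ in the second. Thus the presentation satisfies the condition $C'(1/6)$, and $\Gamma$ is hyperbolic.

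By Theorem~\ref{main}(2), for some $k$ the torsion-free $C'(1/6)$ group $\Gamma*F_k$ has a generating set whose cogrowth series is differentially transcendental.

\section{Proof of Theorem \ref{main}}\label{proofmain}

We state the four lemmas, deduce the theorem, and then prove Lemmas~\ref{unweighted} and~\ref{free}. From now on, $p$ is an odd prime.

\begin{defi}
A sequence $(e_n)_{n\geq0}$ of positive integers is \emph{$p$-scattered} if:
\begin{enumerate}
\item[a)] $e_{n+1}\geq3e_n$ for all $n$;
\item[b)] for infinitely many powers $q$ of $p$, at least $q^{1/3}$ classes modulo $q$ contain infinitely many of the $e_n$.
\end{enumerate}
\end{defi}

\begin{lem}\label{gap}
Let $(e_n)$ be $p$-scattered and let $c$ be an integer prime to $p$. Every series in $\Z_{(p)}[[z]]$ which is congruent to $1+pc\sum_nz^{e_n}$ modulo $p^2$ belongs to $\mathcal T_p$.
\end{lem}

\begin{lem}\label{weighted}
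Let $\Gamma$ be a finitely generated expanding group. There are a finite non-abelian group $A_0$ of order prime to $p$, a weighted generating set $b$ of $\Gamma\times A_0$, a $p$-scattered sequence $(e_n)$ and an integer $c$ prime to $p$ such that
$$C_b(z)\equiv1+pc\sum_{n\geq0}z^{e_n}\pmod{p^2}.$$
\end{lem}

\begin{lem}\label{unweighted}
Let $b$ be a weighted generating set of a non-cyclic group $\Lambda$, with $C_b\in\mathcal T_p$. There are a finite group $B$ of order prime to $p$ and a generating set $S$ of $\Lambda\times B$ such that $C_S\in\mathcal T_p$.
\end{lem}

\begin{lem}\label{free}
Let $A$ be a finite group of order $m$ prime to $p$, and let $S$ be a generating set of $\Gamma\times A$ with $C_S\in\mathcal T_p$. Then $\Gamma*F_{m-1}$ has a generating set $\widetilde S$ such that $C_{\widetilde S}\in\mathcal T_p$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
(1) By Lemmas~\ref{gap} and~\ref{weighted}, the group $\Gamma\times A_0$ has a weighted generating set $b$ with $C_b\in\mathcal T_p$. Lemma~\ref{unweighted} gives the result with $A=A_0\times B$.

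(2) Apply Lemma~\ref{free} to the generating set found in (1). We obtain a generating set $\widetilde S$ of $\Gamma*F_k$, with $k=|A|-1$, such that $C_{\widetilde S}\in\mathcal T_p$.

(3) Let $\Delta$ be the group and $\theta$ the automorphism. The element $t$ of Definition~\ref{expanding} has infinite order, since the $L_n$ are distinct. In $\Gamma*\langle s\rangle$, the subgroup generated by $\Gamma$ and the elements $s^its^{-i}$, $1\leq i\leq k$, is $\Gamma*F_k$. We may therefore regard $\widetilde S$ as a subset of $\Delta$ fixed pointwise by $\theta$.

The fixed subgroup $K$ of $\theta^p$ is a proper subgroup of $\Delta$. Choose $x\notin K$. In a finite family of generators of $\Delta$, replace each $g\in K$ by the two elements $gx$ and $x$. Then close the family under $\theta$ and under inversion. This gives a generating set $S_1$ of $\Delta$ which is disjoint from $K$, so $\langle\theta\rangle$ acts freely on it.

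Put $S=\widetilde S\sqcup S_1$. The group $\langle\theta\rangle$ acts letter by letter on the words of length $n$ in $S$ which represent the identity. A word containing a letter of $S_1$ has an orbit of size $p^2$. Therefore $C_S\equiv C_{\widetilde S}\pmod{p^2}$, and $C_S\in\mathcal T_p$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{unweighted}]
Number the sets $\{g,g^{-1}\}$ contained in the support of $b$ from $1$ to $k$, and let $i(g)$ be the number of the one containing $g$. Since $\Lambda$ is not cyclic, $k\geq2$. Choose an odd integer $r$ which is prime to $p$ and larger than every $b_g$. As $r$ is odd, there are subsets $Y_i=-Y_i$ of $\Z/r\Z$ with $|Y_{i(g)}|=b_g$. Put
$$B=(\Z/r\Z)^k,\qquad X_g=\{y\in B:y_{i(g)}\in Y_{i(g)}\},\qquad S=\bigcup_{b_g\neq0}\{g\}\times X_g.$$
The set $S$ is stable under inversion and does not contain the identity. If $i(g)\neq i(g')$, then $X_g+X_{g'}=B$. So the subgroup generated by $S$ contains $\{gg'\}\times B$, and hence $\{1\}\times B$. It also maps onto $\Lambda$. Thus $S$ is a generating set of $\Lambda\times B$.

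For a complex character $\psi$ of $B$, put
$$b_\psi=\sum_{b_g\neq0}\Big(\sum_{y\in X_g}\psi(y)\Big)g\in\mathbb C[\Lambda].$$
Orthogonality of characters gives $C_S=r^{-k}\sum_\psi C_{b_\psi}$. For the trivial character, $b_\psi=r^{k-1}b$.

The coefficient of $g$ in $b_\psi$ vanishes unless $\psi$ is trivial on every factor of $B$ other than the one numbered $i(g)$. If $\psi$ is non-trivial, $b_\psi$ is therefore of the form $\beta(g+g^{-1})$ for some $g$ and some $\beta\in\mathbb C$. Then $C_{b_\psi}$ equals $(1-4\beta^2z^2)^{-1/2}$ if $g$ has infinite order, and is rational otherwise. Consequently
$$C_S(z)=r^{-k}C_b(r^{k-1}z)+R(z)$$
with $R$ algebraic. This identity also shows that $R\in\Z_{(p)}[[z]]$.

Suppose that a differentially algebraic $F\in\Z_{(p)}[[z]]$ is congruent to $C_S$ modulo $p^2$. Then $r^k(F-R)(z/r^{k-1})$ is differentially algebraic and congruent to $C_b$ modulo $p^2$. This contradicts $C_b\in\mathcal T_p$.
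\end{proof}

\begin{proof}[Proof of Lemma \ref{free}]
Let $(u_a)_{a\in A\setminus\{1\}}$ be a basis of $F_{m-1}$. Put $u_1=1$, $\Pi=\Gamma*F_{m-1}$ and
$$\widetilde S=\{u_a\,g\,u_{aa'}^{-1}: a\in A,\ (g,a')\in S\}.$$
This set is stable under inversion. Let $\mathcal G$ be the Cayley graph of $(\Gamma\times A,S)$. A path from $(1,1)$ to $(g,a)$ in $\mathcal G$ expresses $gu_a^{-1}$ as a product of elements of $\widetilde S$. So $\widetilde S$ generates $\Pi$.

To each coset $x\Gamma$ in $\Pi$, attach the \emph{block} $\{xgu_a^{-1}:(g,a)\in\Gamma\times A\}$. Give it the graph structure of $\mathcal G$, which does not depend on the representative $x$. Each $y\in\Pi$ lies in exactly $m$ blocks, those of the cosets $yu_a\Gamma$.

The incidence graph between elements and blocks is a tree. Indeed, it is the Bass--Serre tree of the graph of groups with two vertices, carrying $\Gamma$ and the trivial group, joined by $m$ edges with trivial groups. In particular, two blocks share at most one element. The neighbours of $y$ in its $m$ blocks are therefore pairwise distinct and different from $y$. They are exactly the elements of $y\widetilde S$. Hence $\widetilde S$ is a generating set, and its Cayley graph is the union of the blocks.

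We now make the classical computation for free products (see \cite[\S9]{W2}). Let $U=1-1/C_S$ be the series counting first returns in $\mathcal G$. Let $V$ count the first returns to an element $y\in\Pi$ whose first step lies in a prescribed block. Since $\mathcal G$ is vertex-transitive, $V$ depends neither on $y$ nor on the block. Such a walk consists of a first return inside the block, together with a sequence of excursions into the other $m-1$ blocks at each intermediate vertex. Thus
\begin{equation}\label{freeconv}
C_{\widetilde S}=\frac1{1-mV},\qquad W=\frac1{1-(m-1)V},\qquad VW=U(zW),
\end{equation}
where the middle equality defines $W$.

Suppose that a differentially algebraic $F\in\Z_{(p)}[[z]]$ is congruent to $C_{\widetilde S}$ modulo $p^2$. After changing its constant term, we may assume $F(0)=1$. Put
$$V_F=\frac{1-1/F}{m},\qquad W_F=\frac1{1-(m-1)V_F},$$
and define $U_F$ by $U_F(zW_F)=V_FW_F$. Since $p\nmid m$ and $zW_F=z+O(z^2)$, these operations preserve $\Z_{(p)}[[z]]$ and commute with reduction modulo $p^2$. By \eqref{freeconv}, we get $1/(1-U_F)\equiv C_S\pmod{p^2}$. By Proposition~\ref{closure}, the left-hand side is differentially algebraic. This contradicts $C_S\in\mathcal T_p$.
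\end{proof}

\section{Proof of Lemma \ref{gap}}\label{proofgap}

Let $f=\sum a_nz^n\in\Z_{(p)}[[z]]$ and let $q$ be a power of $p$. For $i\in\Z/q\Z$, put
$$f_i=\sum_{n\equiv i\ (\mathrm{mod}\ q)}(a_n\bmod p)\,z^n\in\F_p[[z]].$$
Let $\delta_f(d,q)$ be the dimension of the $\F_p(z)$-vector space spanned by the products of $d$ of the series $f_i$. The lemma follows by comparing two bounds for this dimension.

\begin{prop}\label{upper}
If $f$ is differentially algebraic, there are integers $\kappa,s\geq1$ such that $\delta_f(d,q)\leq(\kappa dq)^s$ for all $d\geq1$ and all powers $q$ of $p$.
\end{prop}

\begin{prop}\label{lower}
Suppose that $f\equiv\sum_nz^{e_n}\pmod p$, where $e_{n+1}\geq3e_n>0$ for all $n$. If $R$ classes modulo $q$ contain infinitely many of the $e_n$, then $\delta_f(d,q)\geq\binom Rd$.
\end{prop}

\begin{proof}[Proof of Lemma \ref{gap}]
Suppose that a differentially algebraic $F\in\Z_{(p)}[[z]]$ is congruent to $1+pc\sum z^{e_n}$ modulo $p^2$. Both propositions apply to $f=(F-1)/(pc)$. For infinitely many $q$ and for every $d$, we obtain
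$$\binom{\lceil q^{1/3}\rceil}{d}\leq(\kappa dq)^s.$$
This is false for $d=3s+1$ and large $q$.
\end{proof}

\subsection{Proof of Proposition \ref{upper}}
Consider the series
$$g_k=\frac{z^kf^{(k)}}{k!}=\sum_{n\geq0}\binom nka_nz^n\in\Z_{(p)}[[z]],\qquad0\leq k<q.$$
By Proposition~\ref{dimension}, the products of $d$ of them span a $\Q(z)$-vector space of dimension at most $(\kappa dq)^s$. A non-trivial linear relation over $\Q(z)$ can be scaled so that its coefficients lie in $\Z_{(p)}[z]$ and are not all divisible by $p$. So the reductions of these products modulo $p$ span an $\F_p(z)$-vector space of dimension at most $(\kappa dq)^s$.

By Lucas's theorem, for $k<q$ the residue of $\binom nk$ modulo $p$ depends only on $n$ modulo $q$. Hence
$$g_k\bmod p=\sum_{i=0}^{q-1}\binom ikf_i.$$
The matrix $\big(\binom ik\big)_{0\leq i,k<q}$ is triangular with ones on the diagonal. Each $f_i$ is therefore an $\F_p$-linear combination of the $g_k\bmod p$, and the bound follows.\qed

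\subsection{Proof of Proposition \ref{lower}}
For a set $I$ consisting of $d$ of the $R$ classes, put $f_I=\prod_{i\in I}f_i$. We show that the $f_I$ are linearly independent over $\F_p(z)$. For a finite set $J$ of indices, write $e(J)=\sum_{n\in J}e_n$. Then $f_I=\sum_Jz^{e(J)}$, where $J$ runs over the sets of $d$ indices such that $\{e_n\bmod q:n\in J\}=I$.

Suppose that $\sum_IP_If_I=0$, with $P_I\in\F_p[z]$ of degree at most $D$. Fix $I_0$. Choose a set $J_0$ occurring in $f_{I_0}$ such that $e_n>2D$ for all $n\in J_0$.

Let $J\neq J_0$ be any other set of $d$ indices, and let $j$ be the largest element of the symmetric difference of $J$ and $J_0$. Since $J_0\setminus J$ is not empty, we have $e_j>2D$. Therefore
$$|e(J)-e(J_0)|\geq e_j-\sum_{n<j}e_n>\frac{e_j}2>D.$$
So the part of $\sum P_If_I$ with exponents between $e(J_0)$ and $e(J_0)+D$ is exactly $z^{e(J_0)}P_{I_0}$. Hence $P_{I_0}=0$.\qed

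\section{Proof of Lemma \ref{weighted}}\label{proofweighted}

For a square matrix $M$ over a group ring, put $\operatorname{tr}M=\sum_i\tau(M_{ii})$. The lemma rests on two propositions.

\begin{prop}\label{automaton}
Let $\Gamma$ be expanding. There are a square matrix $M$ over $\Z[\Gamma]$ and a $p$-scattered sequence $(e_n)$, with $e_0>1$, such that
$$\sum_{N\geq1}\operatorname{tr}(M^N)z^N\equiv p\sum_{n\geq0}z^{e_n}\pmod{p^2}.$$
\end{prop}

\begin{prop}\label{symmetrize}
Let $\Gamma$ be any group and $M$ a square matrix over $\Z[\Gamma]$. There are a finite non-abelian group $A_0$ of order prime to $p$, an element $b_0=b_0^*$ of $\Z_p[\Gamma\times A_0]$ and a unit $c_0\in\Z_p^\times$ such that
$$\tau(b_0^N)=c_0\operatorname{tr}(M^N)\qquad\text{for all }N\geq1.$$
\end{prop}

\begin{proof}[Proof of Lemma \ref{weighted}]
Apply Proposition~\ref{symmetrize} to the matrix of Proposition~\ref{automaton}. Replace each coefficient of $b_0$ by its least non-negative residue modulo $p^2$. The result is still fixed by $*$. Its coefficient at the identity is zero, because $e_0>1$ gives $\tau(b_0)\equiv0\pmod{p^2}$. Now add $p^2$ times the sum of the elements of a generating set of $\Gamma\times A_0$. We obtain a weighted generating set $b$ with $b\equiv b_0\pmod{p^2}$. It satisfies the required congruence for any integer $c\equiv c_0\pmod p$.
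\end{proof}

\subsection{Proof of Proposition \ref{automaton}}
Let $H,t,h$ be as in Definition~\ref{expanding}. Replacing $t$ by $t^3$, we may assume that $L_{n+1}\geq8L_n$, and so $L_n\geq8^n$. Note that
\begin{equation}\label{tH}
t^j\notin H\qquad\text{for }j\neq0.
\end{equation}
Otherwise $L_{|j|n}$ would grow at most linearly in $n$.

\smallskip
\textbf{First step.} \emph{Construction of the matrix.}
Since $H$ is hyperbolic, there is a deterministic finite automaton $\mathcal A$ which accepts exactly one word for each element of $H$, this word being geodesic \cite[Chapters 2 and 3]{Ep}. We delete the states which lie on no accepting path. A non-empty closed path in $\mathcal A$ then represents a non-trivial element of $H$. Otherwise, inserting it into an accepting path would give two accepted words for the same element.

Fix $\alpha\in\{1,2\}$. Add two vertices $v_1,v_2$ to $\mathcal A$, and consider the following directed edges.
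$$\begin{array}{l|c|c}
\text{edge}&\text{label}&\text{length}\\\hline
v_1\to v_1&t&\alpha p\\
v_1\to v_2&h&p\\
v_2\to v_2&t^{-1}&p\\
v_2\to\text{initial state}&1&p\\
\text{each edge of }\mathcal A&\text{its letter}&p\\
\text{each accepting state}\to v_1&1&1
\end{array}$$
We call the edges in the last row \emph{closing edges}. Subdivide each edge of length $j$ into $j$ edges, the first carrying the label and the others labelled $1$. Give weight $p$ to the closing edges and weight $1$ to all others.

Let $M$ be the matrix whose $(u,v)$ entry is the sum, over the edges from $u$ to $v$, of weight times label. Then $\operatorname{tr}(M^N)$ counts the closed paths of length $N$, with a marked starting point, whose label is trivial in $\Gamma$. A path which uses closing edges $j$ times is counted $p^j$ times.

\smallskip
\textbf{Second step.} \emph{Computation modulo $p^2$.}
Only the paths with $j=0$ or $j=1$ matter. A closed path with $j=0$ stays in the loop at $v_1$, in the loop at $v_2$, or in $\mathcal A$. Its label is non-trivial, by \eqref{tH} and the first step.

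A closed path with $j=1$ can be rotated so as to end with its closing edge. Its label is then $t^nht^{-n'}w$, where $n,n'\geq0$ and $w$ is an accepted word. If this label is trivial, then $(t^nht^{-n})t^{n-n'}\in H$. So $n=n'$ by \eqref{tH}, and $w$ is the accepted word for $(t^nht^{-n})^{-1}$, which has length $L_n$. Conversely, every $n\geq0$ gives exactly one such path. Its length is
$$e_n^{(\alpha)}=p\big(L_n+(\alpha+1)n+2\big)+1.$$
It has $e_n^{(\alpha)}$ distinct rotations, because a closing edge occurs in it only once. Since $e_n^{(\alpha)}\equiv1\pmod p$, we obtain the congruence of the proposition with $e_n=e_n^{(\alpha)}$.

\smallskip
\textbf{Third step.} \emph{One of the two sequences $(e_n^{(\alpha)})$ is $p$-scattered.}
For both values of $\alpha$,
$$e_{n+1}^{(\alpha)}-3e_n^{(\alpha)}\geq p(5L_n-6n-2)-2>0,$$
because $L_n\geq8^n$.

Let $q\geq p^3$ be a power of $p$. Let $R_\alpha(q)$ be the number of classes modulo $q$ which contain infinitely many $e_n^{(\alpha)}$. For all large $n$, the pair $(e_n^{(1)},e_n^{(2)})$ modulo $q$ lies in a set of $R_1(q)R_2(q)$ pairs. But $e_n^{(2)}-e_n^{(1)}=pn$ takes each of $q/p$ values modulo $q$ infinitely often. Hence
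$$R_1(q)R_2(q)\geq q/p\geq q^{2/3}.$$
For at least one value of $\alpha$, we therefore have $R_\alpha(q)\geq q^{1/3}$ for infinitely many $q$. We keep this value.\qed

\subsection{Proof of Proposition \ref{symmetrize}}
By Dirichlet's theorem, there is a prime $\ell\equiv-1\pmod{4p}$ such that $d=(\ell-1)/2$ is at least the size of $M$. After adding zero rows and columns, we may assume that $M$ has size $d$.

Let $A_0$ be the group of maps $x\mapsto ux+v$ of $\F_\ell$, where $u$ is a non-zero square. It is non-abelian, and its order $\ell d$ is congruent to $1$ modulo $p$. Let $\chi$ be the character induced from a non-trivial character of the subgroup of translations. It is irreducible of degree $d$ and vanishes outside this subgroup. By the evaluation of quadratic Gauss sums, its values on the non-trivial translations are
$$\frac{-1\pm\sqrt{-\ell}}2.$$
In particular, $\chi$ differs from its dual. Since $-\ell\equiv1\pmod p$, we may regard the values of $\chi$ as elements of $\Z_p$.

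Let $\varepsilon\in\Z_p[A_0]$ be the central idempotent of $\chi$. Then $\varepsilon^*$ is the central idempotent of the dual character, so $\varepsilon\varepsilon^*=0$.

As $p$ does not divide $|A_0|$, the algebra $\varepsilon\F_p[A_0]$ is central simple of dimension $d^2$ (see \cite[\S15.5]{Se}). By Wedderburn's theorem it is a matrix algebra, and its matrix units lift to $\Z_p$. Thus $\varepsilon\Z_p[A_0]\simeq M_d(\Z_p)$. On this algebra $\tau$ equals $d\chi/|A_0|$, that is, $1/\ell$ times the matrix trace. We obtain an isomorphism
$$\varepsilon\Z_p[\Gamma\times A_0]\simeq M_d(\Z_p[\Gamma])$$
under which $\tau$ becomes $\ell^{-1}\operatorname{tr}$.

Let $x$ be the element corresponding to $M$, and put $b_0=x+x^*$. We have $x=\varepsilon x$ and $x^*=\varepsilon^*x^*$. Since $\varepsilon$ and $\varepsilon^*$ are central and orthogonal, $xx^*=x^*x=0$. For $N\geq1$, it follows that
$$\tau(b_0^N)=\tau(x^N)+\tau\big((x^N)^*\big)=\frac2\ell\operatorname{tr}(M^N).$$
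Finally, $c_0=2/\ell$ is a unit of $\Z_p$ because $p$ is odd.\qed

\section{Hyperbolic manifolds}\label{manifolds}

This section proves Theorem~\ref{geom}. Its first part follows from Theorem~\ref{main}(1) and the next proposition, which we prove at the end.

\begin{prop}\label{fibred}
The fundamental group of a closed hyperbolic $3$-manifold is expanding. So is every hyperbolic group of the form $F_k\rtimes\Z$ with $k\geq2$.
\end{prop}

For the second part we use a theorem of Arzhantseva \cite{Ar}. It states that if $\Gamma$ is a quasiconvex subgroup of infinite index in a non-elementary torsion-free hyperbolic group, then that group contains an element $g\neq1$ with $\langle\Gamma,g\rangle\simeq\Gamma*\langle g\rangle$.

\begin{proof}[Proof of Theorem \ref{geom}\textup{(2)}]
Let $\gamma=2\cos(8\pi/9)$, and let $\mathcal O$ be the ring of integers of the totally real cubic field $\Q(\gamma)$. We have $-2<\gamma<0$. The other conjugates of $\gamma$, namely $2\cos(2\pi/9)$ and $2\cos(4\pi/9)$, lie strictly between $0$ and $2$. Hence the quadratic form
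$$Q=\gamma x_0^2+x_1^2+\cdots+x_{n-2}^2+(u^2+\gamma uv+v^2)$$
has signature $(n,1)$, and its two other conjugates are positive definite.

Let $\Delta$ be the group of matrices in the identity component of $\mathrm{SO}(Q,\mathbb R)$ which have entries in $\mathcal O$ and are congruent to the identity modulo $3\mathcal O$. By the standard construction of arithmetic groups \cite[Chapters 5 and 6]{Mo}, it is a cocompact lattice. It is torsion-free by Minkowski's lemma. So $\Delta$ is the fundamental group of a closed hyperbolic $n$-manifold.

The linear map $\varrho$ which fixes the $x_i$ and sends $(u,v)$ to $(-v,u+\gamma v)$ preserves $Q$. Its eigenvalues on the $(u,v)$-plane are $e^{\pm8\pi i/9}$, so it has order $9$. Conjugation by $\varrho$ defines an automorphism $\theta$ of $\Delta$. By Borel's density theorem, the non-central element $\varrho^3$ does not centralize $\Delta$. Thus $\theta$ has order $9$.

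Since $n\geq6$, the coordinates $x_0,\ldots,x_4$ are present. For $j=3,4$, let $\Delta_j\subset\Delta$ consist of the block diagonal matrices which act only on $x_0,\ldots,x_j$. As above, $\Delta_j$ is the fundamental group of a closed hyperbolic $j$-manifold. The group $\Delta_4$ is fixed pointwise by $\theta$.

The subgroup $\Delta_3$ acts cocompactly on a totally geodesic hyperplane of hyperbolic $4$-space. It is therefore quasiconvex and of infinite index in $\Delta_4$. By Arzhantseva's theorem, $\Delta_4$ contains $\Delta_3*\Z$. By Proposition~\ref{fibred}, $\Delta_3$ is expanding. Theorem~\ref{main}(3), with $p=3$, now applies to $\Delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fibred}]
By Agol's theorem \cite{Ag}, a closed hyperbolic $3$-manifold has a finite orientable cover which fibres over the circle. The fibre is a closed surface $\Sigma$ of genus at least $2$. By the Nielsen--Thurston classification \cite{FLP}, the monodromy $\varphi$ may be taken to be pseudo-Anosov. For a flat metric with cone points, $\varphi$ is locally of the form $(x,y)\mapsto(\lambda x,y/\lambda)$ with $\lambda>1$.

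Replacing $\varphi$ by a power, we may assume that it fixes a cone point $o$. The group $H=\pi_1(\Sigma,o)$ is hyperbolic. The automorphism $\varphi_*$ of $H$ is conjugation by an element $t$ of the $3$-manifold group.

For $g\in H$, let $\|g\|$ be the infimum of the lengths of the loops at $o$ representing $g$. Let $\iota(g)$ be the infimum of $\int|dx|$ over the same loops. A non-zero measured foliation has positive intersection number with some closed curve \cite{FLP}, so there is $h\in H$ with $\iota(h)>0$. Then
$$\lambda^n\iota(h)=\iota(\varphi_*^nh)\leq\|\varphi_*^nh\|\leq\lambda^n\|h\|.$$
By the \v Svarc--Milnor lemma, $\|\cdot\|$ and the word length are comparable. Hence $c\lambda^n\leq L_n\leq c'\lambda^n$ for some constants $c,c'>0$. Replacing $t$ by $t^j$, where $c\lambda^j\geq2c'$, gives the conditions of Definition~\ref{expanding}.

Now suppose that $F_k\rtimes_\varphi\Z$ is hyperbolic. It contains no $\Z^2$, so $\varphi$ has no non-trivial periodic conjugacy class. By Brinkmann's theorem \cite{Br}, there are $\lambda>1$ and a power $\psi$ of $\varphi$ such that
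$$\lambda|g|\leq\max\big(|\psi(g)|,|\psi^{-1}(g)|\big)\qquad\text{for all }g\in F_k.$$
Take $h\neq1$. After replacing $\psi$ by $\psi^{-1}$ if necessary, we have $|\psi(h)|\geq\lambda|h|$. The displayed inequality then gives $|\psi^{n+1}(h)|\geq\lambda|\psi^n(h)|$ for all $n\geq0$, by induction. It remains to take $H=F_k$ and an element $t$ inducing $\psi^j$, where $\lambda^j\geq2$.
\end{proof}

\end{document}
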